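\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Localization length of cold atoms in the disorder created by a Rabi pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Rabi pulse that freezes part of a lattice condensate exposes the remaining atoms to an integer-valued random potential. We determine the resulting localization length $\xi$ of non-interacting mobile atoms, rigorously and in any dimension. For a large mean number $\lambda$ of frozen atoms per site and strong interspecies repulsion, the density decays exponentially at all times, with $1/\xi=\frac14\ln\lambda+O(\ln\ln\lambda)$ uniformly in the repulsion. Thus $\xi$ does not vanish at infinite disorder strength. It is asymptotically twice the percolation length, because atoms can tunnel resonantly over every second site.
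\end{abstract}

\maketitle

Anderson localization of matter waves is observed through the exponential tails of a disorder-averaged density profile \cite{exp}. When the site energies have a regular, continuous distribution, such tails are proved to exist at strong disorder, and their decay length $\xi$ tends to zero as the disorder grows \cite{AM}. In two dimensions, pure point spectrum has recently been obtained for uniformly distributed disorder of any strength \cite{OAI}.

Disorder can also be supplied by a second, frozen species of atoms \cite{frozen}. Horstmann, D\"urr and Roscilde \cite{HDR} proposed to create this species with a Rabi pulse. Their two-dimensional simulations of a trapped cloud show exponential tails whose length grows with the disorder strength. Related superpositions of static potentials underlie disorder-free localization \cite{DFL}, where strong coupling is described by quantum percolation \cite{Smith18} and the number of potential values is known to matter \cite{Tian}. All these potentials are discrete, so the method of Ref.~\cite{AM} does not apply. Localization for discrete disorder is proved in one dimension \cite{CKM}, near the spectral edge \cite{edge,LLZ}, and for strong binary disorder in the plane away from certain energies \cite{Li}. The closest result to ours is that of Imbrie \cite{Imbrie}, which covers all energies and dimensions for weak hopping and a potential with many equally likely values. It bounds the averaged eigenfunction correlator by a power of the distance, and so gives no value of $\xi$.

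In this paper we prove that the Rabi pulse produces exponential tails, and we compute their length to leading order. In any dimension, for a large mean number $\lambda$ of frozen atoms per site and all sufficiently strong interspecies repulsions,
\begin{equation}
1/\xi=\tfrac14\ln\lambda+O(\ln\ln\lambda)
\label{xi}
\end{equation}
in lattice units, with an error uniform in the repulsion.

This result has several consequences. First, the tails persist for infinite times and need no trap, which would confine the atoms by itself. Second, at strong coupling $\xi$ neither shrinks to zero nor keeps growing: to leading order it is fixed by the counting statistics of the frozen atoms. Third, the percolation picture misses the long-time value of $\xi$ by a factor of two. Fourth, the upper bound uses only the independence of the sites and simple bounds on their distributions. For Imbrie's model with $N$ values it replaces the power law by $N^{-(1/2-o(1))|x|}$, and the exponent $1/2$ is optimal.

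The result is asymptotic. Our thresholds for $\lambda$ and for the repulsion are not optimized and lie far above the values simulated in Ref.~\cite{HDR}, although the finite-time lower bound (\ref{floor}) holds already for $\lambda\ge1$. Interactions among the mobile atoms are taken to be tuned to zero, and we prove nothing about the interacting case.

\emph{The model} -- Mobile $a$-bosons and frozen $b$-bosons occupy the lattice $\mathbb Z^d$, $d\ge1$. We set $\hbar=J_a=1$, where $J_a$ is the hopping amplitude, and write $U=U_{ab}/J_a$ for the interspecies repulsion. The occupations $n_y$ of the $b$-bosons are conserved. For given $\{n_y\}$, each $a$-boson evolves with
\begin{equation}
H=-A+U\sum_y n_y|y\rangle\langle y| ,
\end{equation}
where $A$ is the adjacency matrix of the lattice. Distances are $|x|=\sum_i|x_i|$. The letters $c,C$ denote positive constants that depend only on $d$ and may change from line to line.

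The gas starts as a uniform $a$-condensate, described by a coherent state with $\bar n$ atoms per site. A pulse of area $\alpha$ turns it into a product of coherent states of the two species. To expose the tails, the $a$-bosons outside a finite region $\Lambda$ are then removed, leaving $N_a$ of them on average. Their observables are averages $\E$ over $\{n_y\}$ \cite{frozen,HDR}. Define
\begin{equation}
P(x,t)=\E\,\bigl|\langle x|e^{-iHt}|0\rangle\bigr|^2 ,
\end{equation}
and let $\bar P(x)$ be its infinite-time average. For $\Lambda=\{0\}$ the density is $\langle n^a_x\rangle_t=N_aP(x,t)$. For general $\Lambda$ the Cauchy--Schwarz inequality gives $\langle n^a_x\rangle_t\le N_a\sum_{y\in\Lambda}P(x-y,t)$.

\emph{Disorder statistics and main bounds} -- After the pulse the $n_y$ are independent Poisson variables with mean $\lambda=\bar n\sin^2(\alpha/2)$. No value has probability above $(2e\lambda)^{-1/2}<1/(2\sqrt\lambda)$ \cite{BHJ}.

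Our upper bound holds for any independent integers $n_y\ge0$ with $\Pr(n_y=k)\le p$ for all $k$ and $\E n_y\le\lambda$, where $\lambda\ge1$. This includes the binomial disorder obtained by pulsing a Mott state. Let $1/\delta\ge20$ be an integer, $\ep=\delta/100$, and $K=U^{\ep/2}$. There is a constant $C_0(d)$ such that
\begin{equation}
p^{\delta/2}\le\delta^2/C_0,\qquad K\ge C_0\lambda/(\ep p^2)
\label{cond}
\end{equation}
imply, with $\gamma=p^{1/2-4\delta}$,
\begin{equation}
\E\sup_t\bigl|\langle x|e^{-iHt}|0\rangle\bigr|\le(C\gamma)^{|x|}.
\label{general}
\end{equation}

In the Poisson case take $p=1/(2\sqrt\lambda)$ and $1/\delta=\lfloor\ln\lambda/(10\ln\ln\lambda)\rfloor$. Then (\ref{cond}) holds for all $\lambda\ge\lambda_0(d)$ and $U\ge\exp(\ln^2\lambda)$. In this range our main result is
\begin{align}
P(x,t)&\le\bigl[\lambda^{-1/4}(\ln\lambda)^{21}\bigr]^{|x|}&&\text{for all }x,t,\label{up}\\
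\bar P(x)&\ge\lambda^{-1/2}\bigl[c\,\lambda^{-1/4}\bigr]^{|x|}&&\text{for even }|x|\ge2.\label{low}
\end{align}
Equation (\ref{up}) is a special case of (\ref{general}). The two bounds give Eq.~(\ref{xi}), in which $1/\xi$ means any limit point of $-\ln\bar P(x)/|x|$ as $|x|\to\infty$ through even values. We first identify the configurations that produce the tail, and then show that no others do substantially better.

\emph{Resonant chains} -- A one-dimensional chain with equal potential on every second site transmits at that energy, whatever the other sites do \cite{Hilke}. We show that such a chain also transmits when it is embedded in arbitrary surroundings. Here we assume only Poisson disorder with $\lambda\ge1$ and $W=U\sqrt\lambda\ge1$.

Let $|x|=2r\ge2$ and fix a shortest path from $0$ to $x$. Let $\partial$ be the set of sites off the path and adjacent to it, so $|\partial|\le Cr$, and let $\Gamma$ be the path together with $\partial$. Condition on all $n_y$ outside $\Gamma$, and on the event that the $r+1$ even sites of the path have $n_y=k=\lfloor\lambda\rfloor$. This event has probability at least $(c/\sqrt\lambda)^{r+1}$.

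At $\zeta=Uk+i/W$, the restriction of $(H-\zeta)^{-1}$ to $\Gamma$ is the inverse of the Schur complement $X=H_\Gamma-\zeta-\Sigma$. The self-energy $\Sigma$ acts only on $\partial$, is fixed by the conditioning, and has norm at most $4d^2W$. By Cramer's rule, $G=\langle x|(H-\zeta)^{-1}|0\rangle=F/\det X$, where $F$ is a cofactor.

The cofactor is affine in each $Un_y$, $y\in\partial$. The coefficient of their product is the end-to-end cofactor of the bare path, which is $\pm1$. An open interval of length $\lfloor\sqrt\lambda\rfloor$ contains $n_y$ with probability at most $1/2$, so $\E|Un_y-\beta|\ge W/8$ for every complex $\beta$. Averaging over one site at a time gives $\E|F|\ge(W/8)^{|\partial|}$.

For the denominator, multiply the rows and columns of $X$ by $W^{1/2}$ at the $r+1$ even path sites, and by $W^{-1/2}$ at the other $r+|\partial|$ sites. No two even sites are adjacent, so row $y$ then has norm at most $C+|n_y-k|/\sqrt\lambda$. Hadamard's inequality and independence give $\E|\det X|^2\le C^rW^{2|\partial|-2}$. Hence
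\[
\E|G|^2\ge(\E|F|)^2/\E|\det X|^2\ge c^rW^2 .
\]
We now remove the conditioning and use $G=i\int_0^\infty e^{i\zeta t}\langle x|e^{-iHt}|0\rangle dt$. By the Cauchy--Schwarz inequality,
\begin{equation}
\int_0^\infty\frac{dt}{W}\,e^{-t/W}P(x,t)\ge\Bigl(\frac{c}{\sqrt\lambda}\Bigr)^{r+1}.
\label{floor}
\end{equation}
A larger $U$ changes the time scale $W$ in this bound, but not its size. The same proof applies to the uniform law on $N\ge2$ values, with $\sqrt\lambda$ replaced by $N/2$.

\emph{Peaks of an eigenfunction} -- We turn to the upper bound and assume (\ref{cond}). To work with normalizable states, let $H_L=-A+V$, with $V_y=Un_y$ in the box $[-L,L]^d$ and $V_y=-U(n_y+3)$ outside. By the min-max principle, the spectrum of $H_L$ above $-2U$ consists of finitely many eigenvalues, all at least $-2d$. ``Eigenfunction'' will mean a real eigenfunction for one of these.

Put $\theta=(U/8d)^{-\delta}\le\gamma$. Let $\mathcal F(y,z)$ be the event that some eigenfunction has $|\varphi(y)\varphi(z)|\ge\theta^{|y-z|}\max|\varphi|^2$. Our central estimate is
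\begin{equation}
\Pr\mathcal F(y,z)\le\gamma^{|y-z|}\quad\text{for all }L.
\label{key}
\end{equation}
The proof is a Peierls argument: a short description of $\varphi$ determines about $|y-z|/2$ of the occupations from the remaining ones. The position of the box plays no role, so we take $y=0$ and $z=x\neq0$.

Let $\varphi$, with energy $E$, realize the event, and normalize it by $\max|\varphi|=|\varphi(u)|=1$. Then $|V_u-E|\le2d$, so $u$ lies in the box. Set $k=n_u$ and $Q=U(k+1)/(8d)$. Note that $Q^\ep\ge K^2/(8d)$. Define a rounded height and its envelope,
\begin{align*}
h(y)&=\ep\bigl\lceil\ep^{-1}\log_Q|\varphi(y)|\bigr\rceil,\\
g(y)&=\max_z\,[h(z)-|y-z|],
\end{align*}
with $h=-\infty$ at zeros of $\varphi$. Elsewhere $Q^{h-\ep}<|\varphi|\le Q^h$. The envelope is 1-Lipschitz, $h\le g\le0$, and $g(0)+g(x)\ge-\delta|x|$.

Call $v$ a \emph{peak} if $h(z)<h(v)+|z-v|$ for all $z\ne v$. The site $u$ is a peak. The maximum defining $g(y)$ is attained at a peak, namely at a maximizer of greatest height. At a peak the eigenvalue equation gives $|V_v-E|<2dQ=U(k+1)/4$. So all peaks lie in the box, and they have $n_v\ge k/2$ if $k\ge2$.

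For distinct peaks put
\[
m(v,w)=\tfrac12\bigl[h(v)+h(w)-|v-w|\bigr]<\min\{h(v),h(w)\}.
\]
At level $s<0$, take the peaks with $h>s$ and join two of them if $m>s$. The connected components are the \emph{clusters}. The \emph{territory} of a cluster $\cC$ is the finite set of sites $y$ with $h(v)-|y-v|>s$ for some $v\in\cC$. By the triangle inequality, the territories at one level are disjoint. They cover $\{g>s\}$, and they grow and merge as $s$ decreases. Applying the triangle inequality to the peaks that attain $g(y)$ and $g(y')$ shows that
\begin{equation}
g(y)+g(y')-|y-y'|>2s
\label{link}
\end{equation}
forces $y$ and $y'$ into the same territory.

Let $\cT$ be a maximum-weight spanning tree on all peaks, with edge weights $m$. Each cluster is then connected in $\cT$. For a subtree define
\[
\Phi=\sum_{\rm vertices}h-\sum_{\rm edges}m,\qquad
\ell=\sum_{{\rm edges}\ vw}|v-w| .
\]
For a path with ends $v,w$ one has $\Phi=[h(v)+h(w)+\ell]/2$. Let the peaks $v_0,v_x$ attain $g(0),g(x)$. Among the subtrees containing both, choose $\cT_*$ to maximize $\Phi-\delta\ell$. From now on $\Phi$ and $\ell$ refer to $\cT_*$, and $B$ is its vertex set, so $|B|\le\ell+1$.

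Compare $\cT_*$ with the path from $v_0$ to $v_x$. That path has length at least $|x|-|v_0|-|v_x-x|$, while $h(v_0)=g(0)+|v_0|$ and $h(v_x)=g(x)+|v_x-x|$. Therefore
\begin{equation}
\Phi\ge\delta\ell+\tfrac12(1-3\delta)|x| .
\label{Phi}
\end{equation}
Next, let a peak $z\notin B$ be attached to $\cT_*$ at $w$ by a path in $\cT$ of length $\ell'$. Adding this path changes $\Phi$ by $[h(z)-h(w)+\ell']/2$, which cannot exceed $\delta\ell'$. Hence
\begin{equation}
h(z)\le h(w)-(1-2\delta)|z-w| .
\label{outside}
\end{equation}
In particular $u\in B$. Root $\cT_*$ at $u$ and use $h(u)=0$ and $|h(v)-h(w)|<|v-w|$ along its edges. This gives $\Phi\le\ell$, and $m\ge-\ell$ on every edge of $\cT_*$. By (\ref{Phi}), $\ell\ge|x|/3$, and so $|v_0|\le-g(0)\le\ell$.

The subtree alone controls $\varphi$ on suitable contours. Let $\cC$ be a cluster at level $s$ that meets $B$, with territory $D$. Put $R=\max_{B\cap\cC}h-s$ and
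\[
f(y)=\max_{w\in B\cap\cC}[h(w)-|y-w|],\quad \Omega=\{f>s\}\subset D .
\]
The set $B\cap\cC$, and hence $R$, $f$ and $\Omega$, can be read off from $\cT_*$ and the heights on $B$. For $z\in\cC$, the vertex $w$ in (\ref{outside}) also lies in $\cC$. So for $y\in D$,
\begin{align}
g(y)&\le\max_{w\in B\cap\cC}[h(w)-(1-2\delta)|y-w|]\nonumber\\
&\le(1-2\delta)f(y)+2\delta(s+R).
\label{env}
\end{align}
Thus $g\le s+2\delta R$ on $D\setminus\Omega$. On a bond from $y\in\Omega$ to $y'\notin\Omega$ we obtain
\begin{equation}
\begin{split}
h(y)&\le f(y)+2\delta R,\\
h(y')&\le2s+1-f(y)+2\delta R .
\end{split}
\label{bond}
\end{equation}
The second line follows from $f(y)\le s+1$ if $y'\in D$, and from the failure of (\ref{link}) if $y'\notin D$.

\emph{Marked sites} -- Order $B$ by decreasing height, with $u$ first and other ties broken lexicographically. The \emph{leader} of a cluster meeting $B$ is its first element of $B$. Each $v\in B\setminus\{u\}$ leads its cluster for $s$ in an interval $[m_v,h(v))$, with $m_v\ge-\ell$. The number of clusters meeting $B$ is the number of vertices of $\cT_*$ with $h>s$ minus the number of its edges with $m>s$. Integrating over $s$ gives
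\begin{equation}
\sum_{v\in B\setminus\{u\}}[h(v)-m_v]=\Phi .
\label{elder}
\end{equation}
This bookkeeping is the elder rule of persistent homology \cite{EH}.

Call a cluster with leader $v\neq u$ \emph{crowded} if $|B\cap\cC|>(1+h(v)-s)^2/\ep$. Sharing each such cluster equally among its elements of $B$, we see that their number at level $s$ is at most $\sum_w\ep/(1+h(w)-s)^2$. The sum runs over $w\in B\setminus\{u\}$ with $h(w)>s$, and its integral over $s$ is at most $\ep\ell$.

Let $\tau_v$ be the lowest level in $[m_v,h(v))$ at which the cluster of $v$ is not crowded. It exists, because clusters are constant on the intervals $[i\ep/2,(i+1)\ep/2)$, $i\in\mathbb Z$, and $v$ is alone just below $h(v)$. Let $R_v=h(v)-\tau_v$, and let $\Omega_v$ be the set $\Omega$ of that cluster at level $\tau_v$. Then
\begin{equation}
\sum_vR_v\ge\Phi-\ep\ell,\quad
|\Omega_v|\le\ep^{-1}(2R_v+1)^{d+2}.
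\label{size}
\end{equation}

Set $\sigma=0$ if $k<2K$ and $\sigma=1$ otherwise, so that $U\ge Q^{1-\sigma-\ep}$. Introduce levels $s_j=s_0-j(1+3\ep)$, $j\in\mathbb Z$. A pair $(v,j)$ with $v\in B\setminus\{u\}$ is \emph{active} if
\begin{equation}
\tau_v+\sigma/2+4\ep+3\delta R_v\le s_j<h(v).
\label{active}
\end{equation}
The number $M$ of active pairs is at most $\sum_v(R_v+1)\le2\ell$. Its average over the offsets $s_0\in(\ep/2)\mathbb Z\cap[0,1+3\ep)$ is at least $\sum_v[(1-3\delta)R_v-\sigma/2-5\ep]/(1+3\ep)$. By (\ref{Phi}) and (\ref{size}) we can fix $s_0$ so that
\begin{equation}
I:=M+\sigma(|B|-1)\ge\tfrac12\delta\ell+(\tfrac12-4\delta)|x| .
\label{gain}
\end{equation}

We attach a site to each active pair using the cone property of lattice eigenfunctions \cite{CS,Imbrie,LLZ}, in the following form. Suppose $\varphi(y)\ne0$, and let $y^+=y+(1,0,\dots,0)$. The eigenvalue equation at $y^+$ leaves two possibilities. Either a neighbor $z\ne y$ of $y^+$ has $|\varphi(z)|\ge|\varphi(y)|/4d$, and we make a long step to $z$. Or $|V_{y^+}-E|\,|\varphi(y^+)|\ge|\varphi(y)|/2$, and we make a short step to $y^+$. Both steps increase the first coordinate. A long step lowers $h$ by at most $\ep$. Since $|V_{y^+}-E|\le8dQ(n_{y^+}+4)$, a short step obeys
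\begin{equation}
h(y^+)\ge h(y)-1-\nu\ep\quad\text{if }n_{y^+}<K^\nu,
\label{short}
\end{equation}
for any integer $\nu\ge1$. Fix one infinite path of such steps from each element of $B$.

Given an active pair $(v,j)$, let $\cC$ be the cluster of $v$ at level $s_j$. Take the $w\in B\cap\cC$ that maximizes $w_1+2h(w)$, where $w_1$ is the first coordinate, breaking ties lexicographically. The \emph{marked site} $y(v,j)$ is the first site on the path from $w$ with $h\le s_j+1+\ep$. By (\ref{link}), the path stays in the territory of $\cC$ up to and including that site. By (\ref{env}), all sites of this territory have first coordinate below $w_1+2[h(w)-s_j]$. So the marked site exists and is reached within $2[h(w)-s_j]$ steps.

The levels in $[-\ell,0)$ at which a given $w$ is the maximizer in its cluster form an interval ending at $h(w)$. By (\ref{elder}), the lengths of these intervals add up to $\Phi+\ell$. The used parts of all paths therefore have at most $4\ell$ steps in total.

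Call a site \emph{heavy} if $n_y\ge K$, and let $S$ be the set of marked sites that are not heavy. By the bounds on the steps,
\begin{equation}
s_j<h(y)\le s_j+1+\ep\quad\text{for }y=y(v,j)\in S .
\label{window}
\end{equation}
These windows are disjoint, and so are the territories at one level. Each site of $S$ thus belongs to exactly one active pair.

A heavy site may be marked $\nu\ge2$ times, necessarily with different $j$. For the smallest of these $j$ it is reached by a step that lowers $h$ by more than $(\nu-1)(1+3\ep)\ge1+\nu\ep$. Then $n_y\ge K^\nu$ by (\ref{short}). Finally, if $\sigma=1$, all peaks are heavy.

\emph{Counting the disorder realizations} -- The \emph{record} of $\varphi$ consists of the following data:
(i) the tree $\cT_*$, the site $u$, and the signs of $\varphi$ on $B$;
(ii) the heights on $B$;
(iii) $\sigma$, $s_0$, and $\lfloor e^\ell(E-Uk)\rfloor$;
(iv) the used parts of the paths, the marked sites, and which of them are heavy.

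Item (i) is encoded by a labeled lattice walk of at most $3\ell$ steps, from $0$ to $v_0$ and around the tree. Item (ii) has at most $\prod_{\rm edges}(2|v-w|/\ep)\le(2/\ep)^\ell$ values, and item (iii) has at most $Ce^\ell/\ep$. These items determine the active pairs. Along each path the marks appear in the order of $j$, so item (iv) is a word of length at most $C\ell$ in an alphabet of $C$ letters. There are thus at most $(C/\delta^2)^\ell$ records with given $\ell$.

We claim that \emph{the record and the occupations outside $S$ determine the occupations on $S$.} Suppose that two configurations $n\ne n'$ agree outside $S$ and have eigenfunctions $\varphi,\varphi'$ with the same record. No marked site equals $u$, since $u$ lies in its own territory. So both have the same $k$ and $Q$, and $\Delta E=E-E'$ obeys $|\Delta E|\le e^{-\ell}$. Put $\Delta V=V-V'$. Both functions obey (\ref{bond}) with the same $f$, so Green's identity on any of the sets $\Omega$ gives
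\begin{equation}
\Bigl|\sum_{\Omega}(\Delta V-\Delta E)\varphi\varphi'\Bigr|
\le4d\,|\Omega|\,Q^{2s+1+4\delta R}.
\label{green}
\end{equation}

Call $y$ \emph{changed} if $n_y\ne n'_y$. Among the $v$ with a changed site $y(v,j)$, take one with the largest $\tau_v$. Write $\tau=\tau_v$ and $R=R_v$. We first show that
\begin{equation}
|\Delta E|\le Q^{-2R+1+4\delta R+\ep(3+R)} .
\label{dE}
\end{equation}
This is immediate if $\ell\ge2R\ln Q$. Otherwise consider the cluster $\cC$ of $u$ at level $-R\ge\tau$, and its set $\Omega$. A changed site $y(v',j')$ lies in the territory led by $v'$ at level $\tau_{v'}\le-R$. That territory is disjoint from the territory of $u$, so $\Delta V=0$ on $\Omega$.

Let $Z=\sum_{w\in B\cap\cC}Q^{2h(w)}\ge1$. The sites of $B\cap\cC$ contribute at least $Q^{-2\ep}Z$ to $\sum_\Omega\varphi\varphi'$, because the signs agree there. By (\ref{env}), the other sites contribute at most $Z\sum_{z\ne0}Q^{-2(1-2\delta)|z|}\le4dZ/Q$ in modulus. Hence $\sum_\Omega\varphi\varphi'\ge Q^{-2\ep}/2$. Also $|\Omega|\le(\ell+1)(2R+1)^d\le(2R+1)^{d+1}\ln Q$. Since $\ln Q\le2Q^{\ep/2}/\ep$, condition (\ref{cond}) gives $16d|\Omega|\le Q^{\ep(1+R)}$. Now (\ref{green}) yields (\ref{dE}).

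Next apply (\ref{green}) to $\Omega_v$. There $|\varphi\varphi'|\le Q^{2\tau+2R}$ by (\ref{env}), and $16d|\Omega_v|\le Q^{\ep(1+R)}$ by (\ref{size}) and (\ref{cond}). With (\ref{dE}) we find
\begin{equation}
\Bigl|\sum_{\Omega_v}\Delta V\varphi\varphi'\Bigr|
<\tfrac12Q^{2\tau+1+4\ep+(4\delta+2\ep)R}.
\label{small}
\end{equation}

On the other hand, one term dominates this sum. Let $y(v',j')\in\Omega_v$ be changed. At level $\min\{\tau,s_{j'}\}\ge\tau_{v'}$ it lies both in the territory containing $v$ and in the territory led by $v'$. So $v'$ is the leader of the cluster of $v$ at that level, and is determined by $j'$. Thus $\Omega_v$ contains at most one changed site for each index $j'$.

The changed site belonging to $v$ itself lies in the territory of $v$ at level $\tau$ and has $g>\tau+2\delta R$, so it lies in $\Omega_v$. The smallest index $j$ that occurs therefore satisfies the first inequality in (\ref{active}). At changed sites $U\le|\Delta V|\le UK$, and (\ref{window}) gives
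\begin{align*}
\Bigl|\sum_{\Omega_v}\Delta V\varphi\varphi'\Bigr|
&\ge UQ^{2s_j-2\ep}-2UKQ^{2s_j-4\ep}\\
&\ge\tfrac12UQ^{2s_j-2\ep}\ge\tfrac12Q^{2\tau+1+5\ep+6\delta R}.
\end{align*}
This contradicts (\ref{small}) and proves the claim.

Fix a record and condition on the occupations outside $S$. By the claim, the record occurs with conditional probability at most $p^{|S|}$. The heavy sites it specifies lie outside $S$. One that is marked $\nu\ge0$ times has $n_y\ge K^{\max\{\nu,1\}}$. By Markov's inequality and (\ref{cond}), this has probability at most $p^{\nu+1}$. These factors account for the remaining active pairs and, if $\sigma=1$, for the peaks in $B\setminus\{u\}$. The record thus has probability at most $p^I$. Summing over records and using (\ref{gain}),
\[
\Pr\mathcal F(0,x)\le\gamma^{|x|}\sum_{\ell\ge1}\bigl(Cp^{\delta/2}/\delta^2\bigr)^\ell\le\gamma^{|x|},
\]
which proves (\ref{key}).

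\emph{Density profile} -- We group the eigenfunctions by the position of their maximum, as in Ref.~\cite{JK}. For an integer $\rho\ge1$, let $\mathcal G_\rho$ be the event that no $\mathcal F(y,z)$ with $|y|<\rho\le|y-z|$ occurs. By (\ref{key}), it fails with probability at most $(C\gamma)^\rho$.

Take an orthonormal eigenbasis for the spectrum of $H_L$ above $-2U$. By Bessel's inequality, the values $|\varphi(u)|^2$ of the basis functions with maximum at a given site $u$ add up to at most one. On $\mathcal G_\rho$, those with $|u|\ge\rho$ obey $|\varphi(0)\varphi(x)|\le\theta^{|u|}|\varphi(u)|^2$. Together they contribute at most $(C\gamma)^\rho$ to $\sum_\varphi|\varphi(0)\varphi(x)|$. Those with $|u|<\rho$ obey $|\varphi(z)|\le\theta^{|z-u|}|\varphi(u)|$ for $|z-u|\ge\rho$. Normalization forces $|\varphi(u)|^2\ge c\rho^{-d}$, so there are at most $C\rho^{2d}\le C^\rho$ of them.

Let $\mu_L=\sum_\varphi\varphi(0)\varphi(x)\delta_{E_\varphi}$, and let $\mu$ be the spectral measure of $H$ between $|0\rangle$ and $|x\rangle$. The operators $H_L$ and $H$ eventually agree on each finitely supported vector. So $H_L\to H$ in the strong resolvent sense, and $\mu_L\to\mu$ vaguely. The total variations obey $\|\mu\|\le\liminf\|\mu_L\|\le1$.

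For the upper bound take $\rho=|x|$. On $\mathcal G_\rho$ each of the at most $C^\rho$ central eigenfunctions has $|\varphi(0)\varphi(x)|\le\theta^{|x|}$. Hence $\E\|\mu_L\|\le(C\gamma)^{|x|}$. Fatou's lemma and $|\langle x|e^{-iHt}|0\rangle|\le\|\mu\|$ give (\ref{general}).

For the stationary lower bound take $|x|=2r$ and $\rho=8r$. With probability at least $1-(C\gamma)^\rho$, the event $\mathcal G_\rho$ occurs for infinitely many $L$. Passing to a subsequence, $\mu$ is then the sum of at most $C^\rho$ point masses and a measure of total variation at most $(C\gamma)^\rho$. Wiener's theorem gives $\bar P(x)=\E\sum_E|\mu(\{E\})|^2$. By (\ref{floor}) and the Cauchy--Schwarz inequality,
\[
(c/\sqrt\lambda)^{r+1}\le\E\|\mu\|^2\le2C^{8r}\bar P(x)+3(C\gamma)^{8r}.
\]
For large $\lambda$ we have $\gamma\le\lambda^{-1/5}$. Since $r+1\le2r$, the last term is then at most half of the left side. This proves (\ref{low}), and with it Eq.~(\ref{xi}).

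It is instructive to reverse the order of limits. For $U\to\infty$ at fixed $t$, an atom moves only within a connected region of equal $n_y$ \cite{Smith18}. The probability that such a region contains both $0$ and $x$ lies between $(c/\sqrt\lambda)^{|x|+1}$ and $\sum_{i\ge|x|}(2dp)^i$. Its inverse decay length is $\frac12\ln\lambda+O(1)$, twice the value in Eq.~(\ref{xi}). The resonant chains constrain only half as many sites, and they become effective on the time scale $\hbar U_{ab}\sqrt\lambda/J_a^2$.

In conclusion, we have proved that a Rabi pulse localizes non-interacting atoms exponentially, for all times and in every dimension, when the doping and the repulsion are large. The length of the stationary tails is $\xi\simeq4/\ln[\bar n\sin^2(\alpha/2)]$, so to leading order it is set by the filling and the pulse area alone. A comparable upper bound at fillings of order one, and the effect of interactions among the mobile atoms, are not settled here.

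\end{document}
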